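\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Prf}{\noindent\textbf{Proof.\ }}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title[Dimension drop in rank two]{Dimension drop for harmonic measure on Poisson--Voronoi tessellations in rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study simple random walk on the Poisson--Voronoi tessellation of a
symmetric space of noncompact type and rank two. We prove that, at every
intensity, its harmonic measure is carried by a subset of the Furstenberg
boundary of less than full Hausdorff dimension. In particular it is
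singular with respect to Lebesgue measure. This establishes the rank two
analogue of a conjecture of Benjamini, Paquette and Pfeffer. The proof
shows that the walk leaves a statistical trail in the Poisson process along
the flat which it follows, and that few flats carry such a trail.
\end{abstract}
\thanks{2020 {\it Mathematics Subject Classification.} 60J50, 60K37, 60D05, 53C35}
\maketitle

\section{Introduction}

Brownian motion on a symmetric space of noncompact type hits the boundary
according to Lebesgue measure. This paper concerns the question of whether a
nearest neighbor walk on a discretization of the space can hit the boundary
in the same measure class. For lattices, a negative answer is predicted by
the singularity conjecture of Kaimanovich and Le Prince \cite{KL}. It was
recently proved for cocompact Fuchsian groups by B\'enard \cite{Ben} and by
Kosenko and Tiozzo \cite{KT}, and for many real hyperbolic lattices by
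Bogachev \cite{Bog}. For the Poisson--Voronoi tessellation of the hyperbolic
plane, singularity was conjectured by Benjamini, Paquette and Pfeffer
\cite[Conjecture 1.10]{BPP}. Carrasco, Lessa and Paquette \cite{CLP} proved a
dimension drop at small intensity, and Sakamoto \cite{Sak} has now proved
singularity at every intensity in all real hyperbolic spaces.

All of these theorems are in rank one. In higher rank there are results for
discrete groups of infinite covolume, due to Kim and Zimmer and to Lee,
Tiozzo and Van Limbeek; see the introduction of \cite{Ben}. The
Poisson--Voronoi walk in higher rank was studied by Paquette \cite{Paq}, who
proved that it has positive speed. To our knowledge its singularity has
remained open. We settle the question in rank two.

Let $X=G/K$ be a symmetric space of noncompact type, with Furstenberg
boundary $B=G/P$. Let $\omega\subset X$ be a Poisson process whose intensity
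is $\lambda>0$ times the volume. The \emph{Voronoi cell} of $x\in\omega$ is
$$
V_x=\{p\in X: d(p,x)=d(p,\omega)\},
$$
and distinct points $x,y\in\omega$ are \emph{neighbors}, written $x\sim y$, if
their cells intersect. Simple random walk on this graph converges to a
point of $B$ (Proposition~\ref{P:conv}). The law $\nu_x=\nu_x^\omega$ of the
limit, for the walk started at $x$, is the \emph{harmonic measure}. We write
$\dim$ for Hausdorff dimension with respect to a Riemannian metric on $B$.

\begin{thm}
Let $X$ have rank two and let $\lambda>0$. There is $\delta>0$ such that,
for almost every $\omega$, the measures $\nu_x$, $x\in\omega$, are carried by
a Borel set of dimension at most $\dim B-\delta$. In particular they are
singular with respect to Lebesgue measure.
\end{thm}

\noindent
The theorem applies, for example, to $SL_3(\mathbb R)/SO(3)$, to the Siegel
half-space of genus two, and to $\mathbb H^2\times\mathbb H^2$.

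The arguments of \cite{KT,Bog,Sak} compare the Na\"{\i}m current of the walk
with the Liouville current on the space of geodesics. In higher rank a pair
of boundary points determines a flat rather than a geodesic, and we proceed
differently. We first show that the distribution of the endpoints of the
two-sided paths which cross a large ball depends on the configuration near
its center. This step follows Sakamoto's idea of comparing Dirichlet
energies before and after a finite change of the configuration. It yields a
local observable which has mean zero for the Poisson process, but whose
integral over a neighborhood of the walk in its limiting flat grows linearly
in time. In a two-dimensional flat chosen independently of $\omega$, such a
trail is exponentially unlikely.

The second step is a coarse graining argument of the kind used to detect a
path in a random scenery, by Arias-Castro, Cand\`es, Helgason and Zeitouni
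\cite{ACHZ} and by Berger and Peres \cite{BP}. It is where the restriction on
the rank enters. We do not settle the question in rank three or more, nor
the conjecture for lattices.

\section{Preliminaries}

Let $G$ be the identity component of the isometry group of $X$, and $K$ the
stabilizer of a point $o$. The group $G$ is unimodular; we normalize Haar
measure so that it projects to the volume of $X$. Fix an Iwasawa
decomposition $G=KAN$ with $A=\exp\fa$. Let $M$ be the centralizer of $A$ in
$K$ and put $P=MAN$. We give $B=G/P=K/M$ a $K$-invariant Riemannian metric,
with normalized volume $m$. There is no $G$-invariant probability measure on
$B$.

Let $\xi_0\in B$ be the point fixed by $P$, and $\eta_0$ the point fixed by
the opposite parabolic subgroup. A pair of points is \emph{transverse} if it
lies in the open orbit
$$
B^{(2)}=G\cdot(\xi_0,\eta_0)\cong G/MA.
$$
The points transverse to $\eta_0$ form an open set $O$ of full measure. It is
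identified with the sum of the negative root spaces by
$Y\mapsto\exp(Y)\xi_0$. In this chart, for $H\in\fa$,
\begin{equation}\label{E:chart}
\exp H\ \text{ acts on }\ \mathfrak g_{-\alpha}\ \text{ as the scalar }\ e^{-\alpha(H)}.
\end{equation}
If $H$ lies in the open positive chamber $\fa^+$, the endpoint of the ray
$\exp(tH)o$ in the visual boundary has stabilizer $P$. Its orbit is thereby
identified with $B$.

Write $\bP$ for the law of the Poisson process and $\bP^o$ for its Palm
measure, the law of $\omega\cup\{o\}$. Mecke's formula \cite{LP} reads
\begin{equation}\label{E:mecke}
\bE\sum_{x\in\omega}f(\omega,x)=\lambda\int_G\bE^o f(h\omega,ho)\,dh.
\end{equation}
Hence a $G$-invariant event is $\bP$-null if and only if it is $\bP^o$-null.

\begin{thm}\label{T:moments}\cite{Paq}
Almost surely the cells are compact, and the graph on $\omega$ is connected
and locally finite. Moreover $\bE^o\sum_{y\sim o}(1+d(o,y))<\infty$.
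\end{thm}

Let $P_x^\omega$ be the law of the two-sided path $(x_n)_{n\in\mathbb Z}$
formed by two independent simple random walks from $x_0=x$, and let $\sigma$
be the time shift. Define a probability measure on pairs $(\omega,(x_n))$ by
$$
\Pi=\frac{\deg(o)}{\bE^o\deg(o)}\,\bP^o(d\omega)\,P_o^\omega .
$$
The next statement is a standard consequence of the mass transport
principle and the ergodicity of the Poisson process; see also
\cite[Section 2]{Sak}.

\begin{thm}\label{T:stat}\cite[Theorems 4.1 and 4.6]{AL}
On the $\sigma$-algebra of $G$-invariant events, $\Pi$ is invariant and
ergodic under $\sigma$.
\end{thm}

We also need Atkinson's recurrence theorem. The following form is obtained
by applying it to the first return map to $E$, or from Birkhoff's theorem if
the mean is negative.

\begin{thm}\label{T:atk}\cite{Atk}
Let $\sigma$ be an ergodic automorphism of a probability space, $f$ an
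integrable function with $\int f\le0$, and $E$ a set of positive measure. For
almost every $s\in E$ there are infinitely many $n>0$ with $\sigma^ns\in E$
and $\sum_{0\le k<n}f(\sigma^ks)\le1$.
\end{thm}

The letter $C$ denotes a constant which may change from line to line.

\section{The Harmonic Measure}

\subsection{Convergence of the walk}
In this subsection the rank is arbitrary. The proof adapts the classical
arguments of Furstenberg \cite{Fur} and of Guivarc'h and Raugi \cite{GR} for
random matrix products.

\begin{prop}\label{P:conv}
There is $\bar H\in\fa^+$ such that $\Pi$-almost surely the following hold.
\begin{enumerate}
\item As $n\to+\infty$ and $n\to-\infty$, the path $x_n$ converges to points
$\xi$ and $\eta$ of the boundary orbit determined by $\bar H$, and
$(\xi,\eta)\in B^{(2)}$.
\item Write $(\xi,\eta)=g(\xi_0,\eta_0)$, and let $g\exp(H_n)o$ be the nearest
point projection of $x_n$ to the flat $gAo$. Then the increments
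$H_{n+1}-H_n$ are stationary, ergodic and integrable, with mean $\bar H$.
\end{enumerate}
\end{prop}

\Prf Consider the measurable families $\theta_x^\omega$, $x\in\omega$, of
probability measures on $B$ such that
$\theta_{gx}^{g\omega}=g\theta_x^\omega$. Via $\omega\mapsto\theta_o^\omega$
they form a nonempty weak-$*$ compact convex subset of the dual of
$L^1(\deg(o)\bP^o;C(B))$. Averaging over neighbors preserves this set. It is
weak-$*$ continuous, since by mass transport it is the adjoint of the same
operation on equivariant families of functions. Hence there is a fixed point
$\theta$, for which $x\mapsto\theta_x$ is harmonic.

We claim that almost surely every point mass lies in the closure of
$\{\theta_x:x\in\omega\}$. By Fubini's theorem, for $m$-almost every $\eta$
all the $\theta_x$ are carried by the points transverse to $\eta$. By
invariance of $\bP$, this holds almost surely for $\eta=\eta_0$. Take
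$a\in\exp\fa^+$ and let $y_k$ be the point of $\omega$ nearest to $a^ko$. The
measure $a^{-k}\theta_{y_k}$ is carried by $O$, and its law does not depend
on $k$. By \eqref{E:chart}, $\theta_{y_k}\to\delta_{\xi_0}$ in probability.
By invariance the same argument applies to each point of a countable dense
subset of $B$, and the claim follows. Each $\theta_x$ dominates a positive
multiple of each $\theta_y$, so the $\theta_x$ have full support.

The martingale $\theta_{x_n}$ converges as $n\to\infty$; we show that its
limit is a point mass. Let $\mathcal D_\varepsilon$ be the closed set of
probability measures which give mass at least $1-\varepsilon$ to some closed
$\varepsilon$-ball. By the Cartan decomposition and \eqref{E:chart}, there is
$r>0$ such that every $g\in G$ maps some $r$-ball into an $\varepsilon$-ball.
By the claim, there is a finite set of vertices $y$ such that every $r$-ball
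has mass at least $1-\varepsilon$ for one of the $\theta_y$. Therefore the
$G$-invariant, universally measurable function
$$
q(\omega,x)=\inf_{g\in G}P_x^\omega\big(g\theta_{x_n}\in\mathcal D_\varepsilon
\text{ for some }n\ge0\big)
$$
is positive. By Theorem~\ref{T:stat}, $\limsup q(\omega,x_n)>0$. L\'evy's
zero-one law now shows that $\theta_{x_n}\in\mathcal D_\varepsilon$
infinitely often. As $\varepsilon$ is arbitrary,
$\theta_{x_n}\to\delta_\xi$ for some $\xi$. Likewise
$\theta_{x_{-n}}\to\delta_\eta$.

Given $\omega$, the points $\xi$ and $\eta$ are independent with law
$\theta_o$. They are thus transverse with positive probability, and hence
almost surely by ergodicity. Define $g$ and $H_n$ as in (2). The increments
of $H_n$ do not depend on the choice of $g$. They are stationary and ergodic,
and they are integrable because the projection is $1$-Lipschitz. Let $\bar H$
be their mean.

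Suppose that $\alpha(\bar H)\le0$ for a positive root $\alpha$. The measures
$\tilde\theta_n=(g\exp H_n)^{-1}\theta_{x_n}$ form a stationary sequence
modulo $M$. Choose an $M$-invariant compact set $\mathcal C$ of fully
supported measures which contains $\tilde\theta_0$ with positive probability.
By Theorem~\ref{T:atk}, with positive probability there is a sequence
$n\to\infty$ along which $\tilde\theta_n\in\mathcal C$ and $\alpha(H_n)$ is
bounded above. Consider the open subset of $O$ where the
$\mathfrak g_{-\alpha}$-coordinate has norm greater than $1$. Along this
sequence its $\tilde\theta_n$-mass is bounded below, and its image under
$\exp H_n$ avoids a fixed neighborhood of $\xi_0$. This contradicts
$\exp(H_n)\tilde\theta_n\to\delta_{\xi_0}$. Thus $\bar H\in\fa^+$.

Finally, $d(x_n,gAo)$ is stationary and has integrable increments, so it is
$o(n)$. Hence $d(x_n,g\exp(n\bar H)o)=o(n)$, and $x_n$ converges to $\xi$.
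The past has the same law as the future, so $x_{-n}$ converges to $\eta$.
$\square$

\subsection{Changing the configuration in a ball}
From now on $X$ has rank two. In this subsection we use only that
$D=\dim X\ge4$.

Fix integers $L>R>0$. Let $Q$ and $Q^*$ be the open balls about $o$ of radii
$R$ and $3L$. A \emph{refilling} of $\omega$ is a configuration
$\omega'=(\omega\setminus Q)\cup\zeta$ with $\zeta\subset Q$ finite. Let $\cE$
be the event that every point at distance $L$ from $o$ is at distance less
than $L-R$ from $\omega\setminus Q$. It depends only on
$\omega\cap(Q^*\setminus Q)$.

\begin{lem}\label{L:screen}
For fixed $R$, $\bP(\cE)\to1$ as $L\to\infty$. If $\omega\in\cE$, then a
vertex outside $Q^*$ has the same neighbors in every refilling of $\omega$,
and none of them lies in $Q$.
\end{lem}

\Prf The sphere of radius $L$ has a $1$-dense subset with at most $e^{CL}$
points. For large $L$, the event $\cE$ occurs if $\omega$ meets the ball of
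radius $L/2$ about each of these points. The volume of these balls grows
exponentially in $L$, which proves the first statement.

Let $\omega\in\cE$. If $d(o,p)\ge L$, then by moving from $p$ toward $o$ we
see that
\begin{equation}\label{E:screen}
d(p,\omega\setminus Q)<d(o,p)-R=d(p,Q).
\end{equation}
So the vertices nearest to $p$ lie outside $Q$ and do not depend on the
refilling. If $d(o,p)<L$, then $d(p,\omega\setminus Q)<2L$, so in every
refilling the vertices nearest to $p$ lie in $Q^*$. $\square$

\vskip.1in
We next describe refillings which nearly short-circuit the ball. Let
$\Sigma=\partial Q$. An \emph{$\varepsilon$-coating} is a set
$\zeta\subset Q$ obtained from a maximal $2\varepsilon$-separated subset of
$\Sigma$ by moving each point by less than $\varepsilon^2$. For each small
$\varepsilon$, the Poisson process in $Q$ is an $\varepsilon$-coating with
positive probability. Put
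$$
S_1=\{x\in\omega\setminus Q:\ d(p,Q)<d(p,x)\text{ for some }p\in V_x\},
$$
where the cells are those of $\omega$. For $\omega\in\cE$, \eqref{E:screen}
shows that $S_1\subset Q^*$.

\begin{lem}\label{L:coat}
Let $\omega\in\cE$ be disjoint from $\Sigma$. There is a constant $C$ such
that for all small $\varepsilon$, all $\varepsilon$-coatings $\zeta$, all
real functions $\phi$ on $\omega'=(\omega\setminus Q)\cup\zeta$, and all
$x,y\in S_1$,
$$
(\phi(x)-\phi(y))^2\le C\varepsilon\sum_{\{z,z'\}}(\phi(z)-\phi(z'))^2.
$$
The sum is over the edges of $\omega'$ with at least one endpoint in $\zeta$.
\end{lem}

\Prf For $q\in\Sigma$ let $\gamma_q$ be the outward normal ray from $q$. Let
$p=\gamma_q(t)$, with $t\ge0$ in a fixed bounded interval. The smooth
function $d(p,\cdot)^2$ attains its minimum on $\Sigma$ at $q$. Hence
$d(p,\zeta)^2\le t^2+C\varepsilon^2$. Since $Q$ is convex and $X$ has
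nonpositive curvature, $d(p,z)^2\ge t^2+d(q,z)^2$ for all $z\in Q$.
Consequently
\begin{equation}\label{E:foot}
d(q,z)\le C\varepsilon\quad\text{if the cell of $z\in\zeta$ contains
$\gamma_q(t)$.}
\end{equation}

Let $x\in S_1$, and choose $p\in V_x$ with $d(p,Q)<d(p,x)$. On the open
segment from $p$ to $x$ there is a point $p_0=\gamma_{q_0}(t_0)$ with
$d(p_0,x)=d(p_0,Q)=t_0>0$. Geodesics do not branch, so $x$ is the only point
of $\omega$ nearest to $p_0$. Also $x\ne q_0$, so the triangle inequality is
strict and gives $d(\gamma_{q_0}(t),x)<t$ for $t>t_0$. By continuity there are
$t_x>t_0$, $c>0$ and a neighborhood $\Sigma_x$ of $q_0$ in $\Sigma$ such that
$$
d(\gamma_q(t_x),x)<t_x,\qquad
d(\gamma_q(t_x),\omega\setminus\{x\})>t_x+c\qquad(q\in\Sigma_x).
$$
For $0\le t\le t_x$ it follows that
$d(\gamma_q(t),\omega\setminus\{x\})>t+c$, whereas
$d(\gamma_q(t),\zeta)\le t+3\varepsilon$. So for small $\varepsilon$ the
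segment $\gamma_q([0,t_x])$ ends in the $\omega'$-cell of $x$, and meets only
that cell and cells of points of $\zeta$. For small $\varepsilon$ the sphere
$\Sigma$ itself meets only cells of points of $\zeta$.

Now let $x\ne y$ be in $S_1$. Choose a smooth embedding
$[0,1]\times[0,1]^{D-2}\to\Sigma$ which maps the two ends into $\Sigma_x$ and
$\Sigma_y$. For $s\in[0,1]^{D-2}$, let $c_s$ be the image of
$[0,1]\times\{s\}$. The cells which meet a connected compact set span a
connected subgraph. Apply this to $c_s$ and to the two normal segments at its
ends. By \eqref{E:foot}, we obtain a simple path from $x$ to $y$ whose
interior vertices are points of $\zeta$ within $C\varepsilon$ of $c_s$, and
all of whose edges have an endpoint in $\zeta$.

Since $\zeta$ is $\varepsilon$-separated, this path has at most
$C/\varepsilon$ edges. A given point of $\zeta$ is within $C\varepsilon$ of
$c_s$ only for $s$ in a set of measure at most $C\varepsilon^{D-2}$. Apply
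the Cauchy--Schwarz inequality along the path and integrate over $s$. This
gives the stated bound with the factor $C\varepsilon^{D-3}\le C\varepsilon$.
$\square$

\vskip.1in
Put $S=\omega\cap Q^*$, and let $\tau\ge0$ be the hitting time of $S$. Let
$\nu_y^S$ be the law of the limit of the walk from $y$, restricted to the
event $\tau=\infty$. Define a measure on $B\times B$ by
$$
\cJ_\omega=\sum_{x\in S}\sum_{y\sim x}\nu_x\otimes\nu_y^S .
$$
This is the finite-set current of \cite[Section 3]{Sak}. By the Markov
property,
\begin{equation}\label{E:flux}
\cJ_\omega=\sum_{x\in S}\deg(x)\,
P_x^\omega\big((\xi,\eta)\in\cdot\ ,\ x_n\notin Q^*\text{ for all }n<0\big).
\end{equation}
Thus $\cJ_\omega$ is carried by $B^{(2)}$, and its mass is $\bP$-integrable.

Let $f$ be a bounded real measurable function of the restriction of $\omega$
to some bounded set. Let $\bar f(\omega)$ be the mean of $f$ over a Poisson
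refilling of $\omega$. We call
$$
\chi=1_\cE\,(f-\bar f)
$$
a \emph{test observable}. Its mean over refillings is zero for every
$\omega$.

\begin{prop}\label{P:bias}
There exist $R$, $L$, a test observable $\chi$, and a real function
$F\in C_c^\infty(B^{(2)})$ such that
$\bE[\chi(\omega)\cJ_\omega(F)]\ne0$.
\end{prop}

\Prf Suppose not, and fix $R$ and $L$. Varying $f$, we see that
$1_\cE\cJ_\omega(F)$ equals its conditional expectation given
$\omega\setminus Q$. Now let $F$ range over a countable determining family.
For almost every $\omega\in\cE$ and almost every Poisson refilling $\omega'$,
we get
\begin{equation}\label{E:same}
\cJ_{\omega'}=\cJ_\omega .
\end{equation}
Fix such an $\omega$ which meets $Q$, and a real $\varphi\in C(B)$. We will
show that $w(x)=\nu_x(\varphi)$ is constant on $\omega\cap Q$.

For $\phi\in\mathbb R^S$, put
$$
\hat\phi(y)=E_y^\omega[\phi(x_\tau);\tau<\infty],\qquad
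(\mathcal L\phi)(x)=\sum_{y\sim x}\big(\phi(x)-\hat\phi(y)\big)\quad(x\in S).
$$
Separating the neighbors in $S$ from the others gives
\begin{equation}\label{E:form}
\langle\mathcal L\phi,\phi\rangle
=\sum_{\{x,y\}\subset S,\ x\sim y}(\phi(x)-\phi(y))^2+\mathcal O(\phi),
\end{equation}
where
$$
\mathcal O(\phi)=\sum_{x\in S}b(x)\phi(x)^2-\sum_{x,x'\in S}c(x,x')\phi(x)\phi(x').
$$
Here $b(x)$ is the number of neighbors $y\notin S$ of $x$, and $c(x,x')$ is
the sum of $P_y^\omega(\tau<\infty,\,x_\tau=x')$ over these neighbors.
Reversing paths shows that $c$ is symmetric, and
$\sum_{x'}c(x,x')\le b(x)$. Hence $\mathcal L$ is symmetric and
$\mathcal O\ge0$. If $\mathcal L\phi=0$, then $\hat\phi$ is a bounded harmonic
function which tends to zero along the walk, by transience. So $\phi=0$, and
$\mathcal L$ is positive definite.

Let $e(x)=\sum_{y\sim x}\nu_y^S(\varphi)$. The function $w$ is harmonic and
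$w(y)=\hat w(y)+\nu_y^S(\varphi)$. Therefore $\mathcal Lw=e$ on $S$, and
$$
J:=\cJ_\omega(\varphi\otimes\varphi)=\langle e,w\rangle
=\langle\mathcal Lw,w\rangle .
$$
By Lemma~\ref{L:screen}, $e$ and $\mathcal O$ involve only the vertices of
$S\setminus Q$, and are the same for all refillings. For a sequence
$\varepsilon\to0$, choose $\varepsilon$-coatings for which \eqref{E:same}
holds. Using primes for the objects attached to $\omega'$, we have
$$
\langle e,w'\rangle=\langle\mathcal L'w',w'\rangle=J .
$$
By Lemma~\ref{L:coat} and \eqref{E:form}, $(w'(x)-w'(y))^2=O(\varepsilon)$ for
$x,y\in S_1$.

Consider an edge $\{x,y\}$ of $\omega$ with $y\notin S_1\cup Q$, and a point
$p\in V_x\cap V_y$. Then $d(p,Q)\ge d(p,y)=d(p,x)>0$. Since $Q$ is open, this
forces $x\notin Q$, and the edge is also an edge of $\omega'$. In particular
$S_1$ is nonempty, because the graph is connected.

Fix $x_*\in S_1$. Define $\phi\in\mathbb R^S$ to be $w'$ on $S\setminus Q$ and
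the constant $w'(x_*)$ on $\omega\cap Q$. In \eqref{E:form}, the edges with
both ends in $S_1\cup Q$ contribute $O(\varepsilon)$. All other terms also
occur in $\langle\mathcal L'w',w'\rangle$. Hence
$\langle\mathcal L\phi,\phi\rangle\le J+O(\varepsilon)$. Since
$\langle e,\phi\rangle=J$, we obtain
$$
\langle\mathcal L(\phi-w),\phi-w\rangle
=\langle\mathcal L\phi,\phi\rangle-2\langle e,\phi\rangle+J\le C\varepsilon .
$$
So $\phi\to w$ on $S$, and $w$ is constant on $\omega\cap Q$.

Let $L\to\infty$ and then $R\to\infty$. Almost surely $\nu_x^\omega$ does not
depend on $x$. Its expectation is then a $G$-invariant probability measure on
$B$, which is impossible. $\square$

\section{Dimension of the Harmonic Measure}

This section contains the proof of the main theorem.

\begin{thm}\label{T:main}
Let $X$ have rank two and let $\lambda>0$. There is $\delta>0$ such that,
for almost every $\omega$, the measures $\nu_x$, $x\in\omega$, are carried by
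a Borel set of dimension at most $\dim B-\delta$.
\end{thm}

Fix $R,L,\chi$ and $F$ as in Proposition~\ref{P:bias}, and write
$\chi_h=\chi(h^{-1}\omega)$. Choose a real, right $M$-invariant function
$\beta\in C_c^\infty(G)$ with
$$
F(g\xi_0,g\eta_0)=\int_\fa\beta(g\exp H)\,dH .
$$
For $g\in G$ and a bounded Borel set $U\subset\fa$, define
$$
\Phi(g)=\int_G\chi_h\,\beta(h^{-1}g)\,dh,\qquad
I(g,U)=\int_U\Phi(g\exp H)\,dH .
$$
The random variable $\Phi(g)$ is bounded, has $\bP$-mean zero, and depends
only on $\omega$ in a ball of fixed radius about $go$. As a function of $g$ it
is right $M$-invariant. Uniformly in $g$ and $\omega$, it satisfies
\begin{equation}\label{E:lip}
|\Phi(g\exp Y)-\Phi(g)|\le C\|Y\|\qquad(Y\in\mathfrak g).
\end{equation}
For $\xi=k\xi_0$ with $k\in K$ we may therefore put $I(\xi,U)=I(k,U)$.

Identify $\fa$ with $\mathbb R^2$ so that $\bar H=(1,0)$, and use the maximum
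norm. Let $0<\varepsilon<1$ be rational, and let $T$ be a positive integer for
which $\varepsilon T$ is an integer. A \emph{tile} is a rectangle
$$
[iT,(i+1)T)\times[j\varepsilon T,(j+1)\varepsilon T),\qquad i,j\in\mathbb Z.
$$
For $n\ge T$, let $\cU_n$ consist of the unions of at most $15n/T$ tiles which
contain the origin and have connected closure. By the usual bound for
connected subsets of a graph of bounded degree, there is an absolute constant
$C_1$ such that
\begin{equation}\label{E:animals}
\#\cU_n\le e^{C_1n/T}.
\end{equation}
Each $U\in\cU_n$ has area $|U|\le15\varepsilon Tn$ and lies within distance
$15n$ of the origin.

\subsection{The trail of the walk}
We work under $\Pi$. Since $G=KNA$, the element $g$ of
Proposition~\ref{P:conv} may be taken in $KN$. It is then determined by the
path up to right multiplication by $M$, which does not affect what follows.
Since the projection to the flat is $1$-Lipschitz, there is a constant $C_0$
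such that
\begin{equation}\label{E:near}
x_k\in hQ^*\ \text{ and }\ \beta(h^{-1}g\exp H)\ne0
\quad\Longrightarrow\quad\|H-H_k\|\le C_0 .
\end{equation}
Let $U_n$ be the union of the tiles which meet the closed $C_0$-neighborhood
of the polygonal line through $0,H_0,H_1,\dots,H_n$. It is a function of the
path alone.

\begin{lem}\label{L:tiles}
Given $\varepsilon$, if $T$ is large enough then almost surely $U_n\in\cU_n$
for all large $n$.
\end{lem}

\Prf We need only count the tiles. Assume that $\varepsilon T\ge2C_0$. Let
$\ell_T$ be the length of the line through $H_0,\dots,H_T$, and let $A_T$ be
the event that $\|H_k-H_0-k\bar H\|>\varepsilon T/2$ for some $0\le k\le T$.
Off $A_T$, the $C_0$-neighborhood of this line lies in a rectangle with sides
$3T$ and $2\varepsilon T$, and so meets at most $12$ tiles. On $A_T$ we cut the
line into pieces of length at most $\varepsilon T$. In both cases the number
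of tiles met is at most
$$
N_T=12+9\Big(1+\frac{\ell_T}{\varepsilon T}\Big)1_{A_T}.
$$
By the ergodic theorem, $\Pi(A_T)\to0$ and $\ell_T/T$ converges in $L^1$. So
$N_T$ has mean at most $13$ when $T$ is large.

For such a $T$, almost surely $\sum_{k=0}^nN_T\circ\sigma^k\le14n$ for large
$n$. Some residue class modulo $T$ contributes at most $14n/T$ to this sum.
The corresponding blocks of $T$ steps cover the line, except for an initial
part whose neighborhood meets $O(1)$ tiles. $\square$

\begin{prop}\label{P:trail}
There is $\kappa\ne0$, independent of $\varepsilon$ and $T$, such that for $T$
as in Lemma~\ref{L:tiles},
$$
\frac1n I(\xi,U_n)\to\kappa\quad\text{in $\Pi$-probability.}
$$
\end{prop}

\Prf Write $g=k\exp Y$ with $k\in K$ and $\exp Y\in N$. Then
$$
g\exp H=k\exp(H)\exp(e^{-\operatorname{ad}H}Y).
$$
Since $H_n/n\to\bar H\in\fa^+$, the vector $e^{-\operatorname{ad}H}Y$ tends to
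zero as $H\to\infty$ in $\bigcup_nU_n$. As $|U_n|=O(n)$, it follows from
\eqref{E:lip} that $I(\xi,U_n)=I(g,U_n)+o(n)$. Now
\begin{equation}\label{E:split}
I(g,U_n)=\int_G\chi_h\,b_n(h)\,dh,\qquad
b_n(h)=\int_{U_n}\beta(h^{-1}g\exp H)\,dH .
\end{equation}
The function $b_n$ depends only on the path. It satisfies $|b_n|\le C$ and
$\int|b_n|\le C|U_n|$. We split the integral according to whether the
two-sided path visits $hQ^*$.

Consider first the balls which are visited. By transience there is a first
visit, at a time $\tau_h\in\mathbb Z$. Put
$$
\psi_j=\int_{\{h:\,\tau_h=j\}}\chi_h\,F(h^{-1}\xi,h^{-1}\eta)\,dh .
$$
The domain of integration has measure at most $\operatorname{vol}(Q^*)$. So
$\psi_j=\psi_0\circ\sigma^j$ is bounded, and it is $G$-invariant. Translating
by $h^{-1}$ and using unimodularity, \eqref{E:mecke} and \eqref{E:flux}, we
find
$$
\kappa:=\int\psi_0\,d\Pi
=\frac{\bE[\chi(\omega)\cJ_\omega(F)]}{\lambda\,\bE^o\deg(o)}\ne0 .
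$$
If $0\le\tau_h\le n$, then $b_n(h)=F(h^{-1}\xi,h^{-1}\eta)$ by
\eqref{E:near}. If $\tau_h=j\notin[0,n]$ and $b_n(h)\ne0$, then $H_j$ is
within $C_0$ of $U_n$. Since $H_j/j\to\bar H$ as $j\to\pm\infty$, there are
only $o(n)$ such $j$, and each contributes $O(1)$. Hence the visited balls
contribute
$$
\sum_{j=0}^n\psi_j+o(n)=\kappa n+o(n)
$$
to \eqref{E:split}, almost surely.

For the remaining balls, let $b_n^*(h)=b_n(h)$ if $U_n\in\cU_n$ and the path
avoids $hQ^*$, and let $b_n^*(h)=0$ otherwise. By Lemma~\ref{L:tiles} it is
enough to prove that
\begin{equation}\label{E:second}
\int\Big(\int_G\chi_h\,b_n^*(h)\,dh\Big)^2d\Pi=O(n).
\end{equation}
On expanding the square, the integrand at $(h,h')$ is a constant multiple of
\begin{equation}\label{E:pair}
\bE^o\Big[\chi_h\,\chi_{h'}\,\deg(o)\,
E_o^\omega\big(b_n^*(h)b_n^*(h')\big)\Big].
\end{equation}
This is zero if $o\in hQ^*$. Suppose that $o\notin hQ^*$, and that $d(ho,h'o)$
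is so large that $\chi_{h'}$ does not depend on $\omega\cap hQ$. Condition on
$\omega\setminus hQ$. Off the event $h\cE$ we have $\chi_h=0$. On $h\cE$,
Lemma~\ref{L:screen} shows that $\deg(o)$ does not depend on
$\omega\cap hQ$, and neither does the restriction of $P_o^\omega$ to the paths
avoiding $hQ^*$. Since $\chi_h$ has conditional mean zero, \eqref{E:pair}
vanishes.

Thus only pairs with $d(ho,h'o)\le C$ contribute. The bounds $|b_n^*|\le C$
and $\int|b_n^*|\le C\varepsilon Tn$ now give \eqref{E:second}. $\square$

\subsection{Flats which carry a trail}
We now estimate the probability of a trail in a fixed direction.

\begin{lem}\label{L:ld}
If $\varepsilon$ is small enough, then for every $T$, every $\xi\in B$, and
all $n$ beyond a threshold independent of $\xi$,
$$
\bP^o\Big(\max_{U\in\cU_n}|I(\xi,U)|\ge|\kappa|n/4\Big)\le Ce^{-n/T}.
$$
\end{lem}

\Prf Adding the point $o$ to $\omega$ changes $I(\xi,U)$ by a bounded amount.
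So we may work under $\bP$, with $|\kappa|n/5$ in place of $|\kappa|n/4$.

Divide $U$ into unit squares. Then $I(\xi,U)$ is a sum of $|U|$ uniformly
bounded variables of mean zero. Flats are isometrically embedded, so distant
squares involve disjoint parts of the Poisson process. The variables
therefore fall into a bounded number of classes, each consisting of
independent variables. Hoeffding's inequality gives
$$
\bP\big(|I(\xi,U)|\ge t\big)\le Ce^{-ct^2/|U|},
$$
where $c$ and $C$ do not depend on $\xi$, $U$, $\varepsilon$ or $T$. By
\eqref{E:animals}, the probability to be estimated is at most
$$
C\exp\Big(\Big(C_1-\frac{c\kappa^2}{375\,\varepsilon}\Big)\frac nT\Big).
$$
For small $\varepsilon$ the inner bracket is at most $-1$. $\square$

\vskip.2in
\noindent\textbf{Proof of Theorem~\ref{T:main}.} Choose $\varepsilon$ by
Lemma~\ref{L:ld}, and then $T$ by Lemma~\ref{L:tiles}. Define closed subsets
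of $B$, depending on $\omega$, by
\begin{align*}
E_n&=\Big\{\xi:\max_{U\in\cU_n}|I(\xi,U)|\ge|\kappa|n/2\Big\},\\
E_n'&=\Big\{\xi:\max_{U\in\cU_n}|I(\xi,U)|\ge|\kappa|n/4\Big\},
\end{align*}
and let $E=\limsup E_n$. The convergence in Proposition~\ref{P:trail} is
almost sure along a subsequence. Together with Lemma~\ref{L:tiles}, this gives
$\nu_o(E)=1$ for $\bP^o$-almost every $\omega$.

By Lemma~\ref{L:ld} and Fubini's theorem, $\bE^om(E_n')\le Ce^{-n/T}$. By the
Borel--Cantelli lemma, almost surely $m(E_n')\le e^{-n/(2T)}$ for all large
$n$. For $H\in U\in\cU_n$ we have $\|e^{-\operatorname{ad}H}\|\le e^{Cn}$. So
\eqref{E:lip} shows that $I(\cdot,U)$ is Lipschitz on $B$, with constant at
most $Cne^{Cn}$. Hence there is $b>0$ such that, for large $n$, the set $E_n'$
contains the neighborhood of $E_n$ of radius $r_n=e^{-bn}$.

By comparing volumes, a maximal $r_n$-separated subset of $E_n$ has at most
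$$
Ce^{-n/(2T)}r_n^{-\dim B}=Cr_n^{-(\dim B-\delta)},\qquad\delta=\frac1{2bT},
$$
points. The $r_n$-balls about these points cover $E_n$. Summing over $n$, we
see that $E$ has zero $s$-dimensional Hausdorff measure for every
$s>\dim B-\delta$.

The measures $\nu_x$, $x\in\omega$, are mutually equivalent, because the graph
is connected. So the conclusion holds $\bP^o$-almost surely. Since $G$ acts on
$B$ by diffeomorphisms, the conclusion is a $G$-invariant property of
$\omega$, and it therefore holds $\bP$-almost surely as well. $\square$

\subsection{Higher rank}
Propositions~\ref{P:conv} and~\ref{P:bias} hold in every rank $r\ge2$. The
obstacle to going further is Lemma~\ref{L:ld}. Each tile carries a signal of
order $T$, and this must dominate the square root of the volume of the tile.
The ergodic theorem allows tiles of width $\varepsilon T$, whose volume is
$\varepsilon^{r-1}T^r$. This is small compared with $T^2$ when $r=2$, but not
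when $r\ge3$.

\end{document}
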